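\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator*{\colim}{colim}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\G{\mathbb{G}}
\newcommand\D{\mathcal{D}}
\newcommand\cO{\mathcal{O}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\prism{{\boldsymbol{\Delta}}}
\newcommand\N{\mathrm{N}}
\newcommand\Syn{\mathrm{Syn}}
\newcommand\dR{\mathrm{dR}}
\newcommand\HT{\mathrm{HT}}
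\newcommand\Hod{\mathrm{Hod}}
\newcommand\red{\mathrm{red}}
\newcommand\et{\mathrm{\acute{e}t}}
\newcommand\proet{\mathrm{pro\acute{e}t}}
\let\ol\overline
\let\phi\varphi

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\title[Syntomic--étale comparison on regular schemes]{An integral syntomic--étale comparison with coefficients \\ on regular formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare syntomic cohomology with coefficients in a perfect $F$-gauge to the étale cohomology of the generic fibre on every $p$-torsionfree $F$-smooth formal scheme, and in particular on every regular one which is flat over $\Z_p$. The comparison is integral, and there is no restriction on $p$, on the ramification or on the spread of the Hodge--Tate weights. For vector bundles on regular formal schemes, we also determine the image in the first degree where surjectivity can fail, by a condition at the generic points of the special fibre. This extends theorems of Bhatt--Mathew (constant coefficients) and Hauck (formal schemes smooth over $\Z_p$). We further prove a purity theorem for syntomic extension classes in all nonpositive weights and classify ordinary $F$-gauges over a regular base by their étale realisations.
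\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Syntomic cohomology describes the $p$-adic étale cohomology of the generic fibre $X_\eta$ of a $p$-adic formal scheme $X$ in terms of $X$ itself. For Tate twists, this goes back to the calculation of nearby cycles by Bloch--Kato \cite{BK}. In the semistable case, Tsuji \cite{Tsu} and Colmez--Nizio{\l} \cite{CN} proved comparisons in all weights up to bounded $p$-power torsion. The prismatic definition of syntomic cohomology removes this error. Bhatt--Morrow--Scholze \cite{BMS} showed this for smooth formal schemes over the integers of an algebraically closed field, and Bhatt--Mathew \cite[Thm.\ 1.8]{BM} showed it for every $p$-torsionfree \emph{$F$-smooth} $X$. Their theorem says that
\begin{equation*}
H^i_\Syn(X, \Z/p^m(n))\rightarrow H^i(X_\eta, \Z/p^m(n))
\end{equation*}
is bijective for $i<n$ and injective for $i=n$, and that the image for $i=n$ is locally generated by symbols of units. Regular rings are $F$-smooth, as are smooth algebras over perfectoid rings and, by \cite{Bou}, valuation rings extending a perfectoid valuation ring.

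The natural coefficients for syntomic cohomology are the $F$-gauges of Drinfeld and Bhatt--Lurie, that is, complexes on the stack $X^\Syn$, see \cite{Bha}. Following work of Abhinandan \cite{Abh} with Wach module coefficients, Hauck \cite[Thms.\ 4.0.1, 4.0.2]{Hau} proved an integral comparison for $F$-gauges when $X$ is smooth over $\Z_p$. His proof pushes forward to $\Z_p^\Syn$ and calculates with Higgs complexes. This needs smoothness over $\Z_p$: already for the integers of a ramified extension of $\Q_p$, the pushforward of the structure sheaf has infinitely many Hodge--Tate weights. For related results, see \cite{Hau2} in the rational analytic setting and \cite{DZ} for Selmer groups of local fields.

In this paper, we prove the comparison with coefficients in the full generality of Bhatt--Mathew. Let $\Lambda$ be $\Z/p^m$ or $\Z_p$. The reduction mod $p$ of any $E\in\Perf(X^\Syn_\Lambda)$ has Hodge graded pieces $\ol{E}_w$, which are perfect complexes on $\ol{X}=X_{p=0}$. We call $E$ \emph{$n$-negative} if
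\begin{equation*}
\ol{E}_w\in\D^{\geq w+n}(\ol{X})\quad\text{for all }w\in\Z\;.
\end{equation*}
For a vector bundle, this means that all Hodge--Tate weights are at most $-n$.

\begin{thm}[Theorem \ref{thm:main}]
\label{thm:intro-main}
Let $X$ be a $p$-torsionfree $F$-smooth qcqs $p$-adic formal scheme and let $E\in\Perf(X^\Syn_\Lambda)$ be $n$-negative. Then
\begin{equation*}
H^i_\Syn(X, E)\rightarrow H^i_\proet(X_\eta, T_\et(E))
\end{equation*}
is bijective for $i<n$ and injective for $i=n$.
\end{thm}

The $F$-gauge of a crystalline local system need not be a vector bundle, because its Hodge graded pieces may have $p$-torsion. Letting the amplitude depend on the weight takes care of this.

\begin{thm}[Theorem \ref{thm:crys}]
Let $K$ be a complete discretely valued extension of $\Q_p$ with perfect residue field and let $X$ be smooth and qcqs over $\cO_K$. The conclusion of Theorem \ref{thm:intro-main} holds for the $F$-gauge of any crystalline $\Z_p$-local system on $X_\eta$ with Hodge--Tate weights at most $-n$, and for its reductions mod $p^m$.
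\end{thm}

Next, we determine the image in degree $n$. Call an étale cohomology class \emph{syntomic} if it comes from syntomic cohomology. For a point $z\in\ol{X}$, let $A_z$ be the $p$-completed strict henselisation of $X$ at $z$ and put $K_z=A_z[\frac1p]$. Call a class in $H^n(K_z, \Lambda(n))$ a \emph{unit class} if its image with coefficients in any finite quotient of $\Lambda$ is a sum of symbols $\{a_1, \dots, a_n\}$ with $a_i\in A_z^\times$.

\begin{thm}[Theorem \ref{thm:critical}]
\label{thm:intro-critical}
Let $X$ be regular and $p$-torsionfree and let $E\in\Vect(X^\Syn_\Lambda)$ have Hodge--Tate weights at most $-n$, where $n\geq 0$. A class $\alpha\in H^n_\proet(X_\eta, T_\et(E))$ is syntomic if and only if $f(\alpha)$ is a unit class for every generic point $z$ of $\ol{X}$ and every morphism of $F$-gauges $f: E\rightarrow\Lambda\{n\}$ over $A_z$.
\end{thm}

For $n=0$, we can go one degree further. The result is a higher weight analogue of purity for torsors under finite flat group schemes, see \cite{MB} and \cite{CS}.

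\begin{thm}[Theorem \ref{thm:purity}]
\label{thm:intro-purity}
Let $X$ be regular and $p$-torsionfree and let $E\in\Vect(X^\Syn_\Lambda)$ have Hodge--Tate weights at most $0$. Then the comparison map is bijective on $H^0$ and injective on $H^1$. A class in $H^1_\proet(X_\eta, T_\et(E))$ is syntomic as soon as it becomes syntomic over $A_z$ for every generic point $z$ of $\ol{X}$.
\end{thm}

For $n=1$, the condition in Theorem \ref{thm:intro-critical} is Serre's condition of being \emph{peu ramifié} \cite{Ser}. This leads to an integral and relative counterpart of the theory of ordinary representations in \cite{PR}. The terms are defined in Section \ref{subsect:ordinary}.

\begin{thm}[Theorem \ref{thm:ordinary}]
Let $X$ be regular and $p$-torsionfree. Étale realisation is an equivalence between ordinary $F$-gauges over $\Lambda$ on $X$ and peu ramifié ordinary $\Lambda$-local systems on $X_\eta$.
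\end{thm}

As in \cite{BM} and \cite{Hau}, we obtain étale cohomology mod $p$ by inverting the class $v_1$, so that we have to bound cohomology on the zero locus of $v_1$. Two further inputs are needed. First, $F$-smoothness only provides completeness of the Nygaard filtration for constant coefficients. In Section \ref{sect:nygaard}, we deduce completeness for all perfect $F$-gauges, by using the gluing in $X^\Syn$ to carry a weight filtration from the Hodge--Tate component over to the de Rham component. Second, general coefficients have no symbols. In Section \ref{sect:critical}, we instead construct a Frobenius operator on the dual of the top Hodge graded piece and show that its fixed vectors detect every obstruction class.

The theorem of Bhatt--Mathew is used only to identify the image for constant coefficients in Theorem \ref{thm:intro-critical}. We do not treat formal schemes which are not $F$-smooth. Apart from Theorem \ref{thm:intro-purity} and Corollary \ref{cor:alldegrees}, we do not describe the comparison map in degrees above $n$.

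\subsection*{Notations and Conventions}

We use the notation and sign conventions of \cite{Hau}, so that $\cO\{n\}$ has Hodge--Tate weight $-n$ and étale realisation $\Z_p(n)$. Tensor products, limits and zero loci are derived, and complexes are indexed cohomologically. Formal schemes are $p$-adic, qcqs, $p$-torsionfree and $p$-quasisyntomic. A regular one is locally $\Spf R$ for a regular noetherian ring $R$. We write $\ol{R}=R/p$.

The base change of $X^\Syn$ to $\Lambda$ is $X^\Syn_\Lambda$, and $\Lambda\{n\}$ denotes its Breuil--Kisin twists. For $E\in\Perf(X^\Syn_\Lambda)$, put $\ol{E}=E\otimes_\Lambda\F_p$ and
\begin{equation*}
C(X, E)=\cofib\big(R\Gamma_\Syn(X, E)\rightarrow R\Gamma_\proet(X_\eta, T_\et(E))\big)\;.
\end{equation*}
We write $C(R, E)$ if $X=\Spf R$. If $\Lambda$ is finite, then $E$ is a finite iterated extension of copies of $\ol{E}$, and otherwise $E=\lim E/p^m$. Since $\D^{\geq n}$ is closed under extensions and limits, lower bounds for $\ol{E}$ on the cohomologies considered below imply the same bounds for $E$. We refer to this as \emph{dévissage}. For the same reason, such bounds can be checked on affine opens of $X$.

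\section{Recollections on the reduced locus and on $F$-smoothness}

In this section, $X=\Spf R$ is affine and all stacks are reduced mod $p$. We refer to \cite[§§5, 6]{Bha} and \cite[§§2.3, 2.4, 4.1, 4.2]{Hau} for the constructions.

\subsection{The reduced locus}

For a complex $G$ on $X^\N$, let $G(k)$ be its twist by the pullback of $\cO(k)$ along the Rees map. The Rees parameter is a map $t: G(1)\rightarrow G$, and $R\Gamma(X^\N, G(\bullet))$ is the Nygaard filtration. In particular,
\begin{equation*}
R\Gamma(X^\N, \cO\{a\}(k))=\Fil_\N^{a+k}\prism_R\{a\}/p\;.
\end{equation*}
The line bundle $\cL=\cO\{p-1\}(1)$ has weight $-p$. It has a section $\theta$, called $u^p$ in \cite{Hau}, and $v_1=t\theta$ descends to a topologically nilpotent section of $\cO\{p-1\}$ on $X^\Syn$. The images of $j_\dR$ and $j_\HT$ are the loci where $t$ and $\theta$, respectively, are invertible, and
\begin{equation}
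\label{eq:twist}
j_\HT^*\cO(1)=\mathcal{I}\cong\cO\{1-p\}\;.
\end{equation}

The zero loci of $\theta$, of $t$ and of both in $X^\N$ are denoted by $X^\N_{\dR, +}$, $X^\N_{\HT, c}$ and $X^\N_\Hod$. The open complements of $X^\N_\Hod$ in the first two are $X^\N_\dR$ and $X^\N_\HT$. Both are copies of the zero locus of $v_1$ in $X^\prism$, and they are identified in $X^\Syn$. We write $F_{\dR, +}$, $F_{\HT, c}$, $F_\Hod$, $F_\dR$ and $F_\HT$ for cohomology on these five stacks. By definition, there are fibre sequences
\begin{gather}
\label{eq:tseq}
F_{\dR, +}(G(1))\xrightarrow{t} F_{\dR, +}(G)\rightarrow F_\Hod(G)\;, \\
\label{eq:thetaseq}
F_{\HT, c}(G\otimes\cL^{-1})\xrightarrow{\theta} F_{\HT, c}(G)\rightarrow F_\Hod(G)\;.
\end{gather}
The cofibre of $t\theta$ is the fibre product of the cofibres of $t$ and of $\theta$ over their joint cofibre. Hence, for $E\in\Perf(X^\Syn_{\F_p})$, cohomology on the zero locus $X^\Syn_\red$ of $v_1$ is
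\begin{equation}
\label{eq:gluing}
R\Gamma(X^\Syn_\red, E)=\fib\big(F_{\dR, +}(E)\oplus F_{\HT, c}(E)\rightarrow F_\Hod(E)\oplus F_\HT(E)\big)\;,
\end{equation}
where the map is the difference of the restrictions and we identify $F_\dR(E)$ with $F_\HT(E)$.

\begin{prop}
\label{prop:v1}
For $E\in\Perf(X^\Syn_{\F_p})$, the limit of $R\Gamma_\Syn(X, E\{j(p-1)\})$ along $v_1$ as $j\rightarrow-\infty$ vanishes, and the colimit as $j\rightarrow\infty$ is $R\Gamma_\proet(X_\eta, T_\et(E))$.
\end{prop}
\begin{proof}
This is \cite[Prop.\ 4.1.3]{Hau}.
\end{proof}

Thus $C(X, E)$ has an exhaustive increasing filtration with graded pieces
\begin{equation}
\label{eq:grC}
R\Gamma(X^\Syn_\red, E\{j(p-1)\})\;, \qquad j\geq 1\;.
\end{equation}

Perfect complexes on all these stacks, and their cohomology, can be computed on the \v{C}ech nerve $S^\bullet$ of a quasisyntomic cover of $R$ by a quasiregular semiperfectoid ring. For such a ring $S$, the stack $S^\N$ is the $I$-adic Rees stack of $\Fil_\N^\bullet\prism_S/p$. The ideal $I$ is generated by $\theta t^p$, so no completion is involved on the three zero loci. For example,
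\begin{equation}
\label{eq:qrsp}
S^\N_{\HT, c}=\Spec\Big(\bigoplus_{k\geq 0}\gr^k_\N\prism_S/p\Big)\Big/\G_m\;, \qquad \gr^0_\N\prism_S=S\;.
\end{equation}
Filtered colimits commute with totalisations of uniformly bounded below complexes. For $G$ perfect on $X^\N_{\dR, +}$ or $X^\N_{\HT, c}$, respectively, we therefore have
\begin{equation}
\label{eq:colim}
F_\dR(G)=\colim_k F_{\dR, +}(G(-k))\;, \qquad F_\HT(G)=\colim_k F_{\HT, c}(G\otimes\cL^k)\;.
\end{equation}

The inclusion of and the projection onto degree zero in (\ref{eq:qrsp}) descend to maps
\begin{equation*}
q: X^\N_{\HT, c}\rightarrow\ol{X}\;, \qquad \ol{X}\times B\G_m\rightarrow X^\N_{\HT, c}\;.
\end{equation*}
The first makes $F_{\HT, c}$, $F_\HT$ and $F_\Hod$ into complexes of $\ol{R}$-modules. The graded pieces of the pullback of $G$ along the second are the \emph{Hodge graded pieces} $G_w\in\Perf(\ol{R})$. In particular, the notion of being $n$-negative makes sense for any $G\in\Perf(X^\N_{\HT, c})$.

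\subsection{$F$-smoothness}

\begin{defi}[{\cite[Defs.\ 1.7, 4.1]{BM}}]
\label{defi:fsmooth}
The ring $R$ is \emph{$F$-smooth} if, for every $i\in\Z$,
\begin{enumerate}[label=(\roman*)]
\item the fibre of the divided Frobenius $\phi_i: \gr^i_\N\prism_R\rightarrow\ol{\prism}_R\{i\}$ has $p$-complete Tor-amplitude in degrees $\geq i+2$, and
\item the Nygaard filtration on $\prism_R\{i\}$ is complete.
\end{enumerate}
A formal scheme is $F$-smooth if its affine opens are.
\end{defi}

This property only depends on the $p$-completion and is stable under étale extensions and filtered colimits, see \cite[§4]{BM}. In particular, it passes from $X$ to the rings $A_z$. Regular rings are $F$-smooth by \cite[Thm.\ 4.15]{BM}.

For $G\in\Perf(X^\N_{\HT, c})$, put
\begin{equation*}
\Phi(G)=\fib\big(F_{\HT, c}(G)\rightarrow F_\HT(G)\big)\;.
\end{equation*}
Then $\Phi(\cO(i))=\fib(\phi_i)/p$, so condition (i) says that $\Phi(\cO(i))$ has Tor-amplitude in degrees $\geq i+2$ over $\ol{R}$. As $\theta$ is invertible on $X^\N_\HT$, the sequence (\ref{eq:thetaseq}) gives
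\begin{equation}
\label{eq:hodphi}
F_\Hod(G)=\cofib\big(\Phi(G\otimes\cL^{-1})\rightarrow\Phi(G)\big)\;.
\end{equation}

We will also use that $F_{\HT, c}(\cO(i))=\gr^i_\N\prism_R/p$ vanishes for $i<0$ and, for $i\geq 0$, has a functorial finite $\ol{R}$-linear filtration whose graded pieces are
\begin{equation}
\label{eq:grN}
L\Omega^j_{\ol{R}/\F_p}[-j]\quad(0\leq j\leq i)\qquad\text{and}\qquad L\Omega^j_{\ol{R}/\F_p}[-j-1]\quad(0\leq j<i)\;,
\end{equation}
see \cite[Rem.\ 5.5.8]{BL}.

\section{The Nygaard filtration with coefficients}
\label{sect:nygaard}

The goal of this section is to show that both conditions of Definition \ref{defi:fsmooth} have analogues for every perfect $F$-gauge.

\begin{thm}
\label{thm:nygaard}
Let $X$ be $F$-smooth and $E\in\Perf(X^\Syn_\Lambda)$. Then $\lim_k R\Gamma(X^\N, E(k))=0$. If $E$ is $n$-negative, then the fibre of
\begin{equation*}
j_\HT^*: R\Gamma(X^\N, E)\rightarrow R\Gamma(X^\prism, E)
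\end{equation*}
lies in $\D^{\geq n+2}$.
\end{thm}

Throughout this section, we may and do assume that $X=\Spf R$ and $\Lambda=\F_p$.

\subsection{The weight filtration}

The following filtration is essentially the weight filtration on gauges of Guo--Li \cite{GL}. It does not require $F$-smoothness.

\begin{lem}
\label{lem:weights}
Every $G\in\Perf(X^\N_{\HT, c})$ has a finite increasing filtration whose $w$-th graded piece is $q^*G_w(-w)$.
\end{lem}
\begin{proof}
Let $B=\bigoplus_{k\geq 0}B_k$ be a graded ring. Inside the category of graded perfect $B$-complexes, let $\cP_{\leq w}$ and $\cP_{>w}$ be the thick subcategories generated by the $B(-v)$ with $v\leq w$ and $v>w$, respectively. We have $\RHom(B(-v), B(-v'))=B_{v-v'}$, which vanishes for $v<v'$. Hence every object $M$ sits in a unique fibre sequence $W_wM\rightarrow M\rightarrow M/W_wM$ with outer terms in $\cP_{\leq w}$ and $\cP_{>w}$. The resulting filtration is finite. Its $w$-th graded piece lies in the thick subcategory generated by $B(-w)$, which is equivalent to $\Perf(B_0)$. Applying $-\otimes_BB_0$ identifies the corresponding object of $\Perf(B_0)$ with the degree $w$ part of $M\otimes_BB_0$.

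Base change along a map of such graded rings preserves $\cP_{\leq w}$ and $\cP_{>w}$, and hence commutes with $W_w$. By (\ref{eq:qrsp}), the filtration therefore descends along $R\rightarrow S^\bullet$.
\end{proof}

By the projection formula, for $F$ any of $F_{\HT, c}$, $F_\HT$, $F_\Hod$ and $\Phi$, the complex $F(G)$ has a finite filtration with graded pieces
\begin{equation}
\label{eq:pieces}
G_w\otimes_{\ol{R}}F(\cO(-w))\;.
\end{equation}

\begin{cor}
\label{cor:basechange}
Let $R\rightarrow R'$ be a map such that $\ol{R}\rightarrow\ol{R}'$ is ind-étale. Then $F_{\HT, c}(G)$, $F_\HT(G)$, $F_\Hod(G)$ and $\Phi(G)$ commute with base change along $\ol{R}\rightarrow\ol{R}'$.
\end{cor}
\begin{proof}
For $F_{\HT, c}$, combine (\ref{eq:pieces}) and (\ref{eq:grN}). The other cases follow from (\ref{eq:colim}) and (\ref{eq:thetaseq}).
\end{proof}

\begin{cor}
\label{cor:bounds}
Let $R$ be $F$-smooth and let $G\in\Perf(X^\N_{\HT, c})$ be $m$-negative. Then
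\begin{equation*}
\Phi(G)\in\D^{\geq m+2}\;, \qquad F_\Hod(G)\in\D^{\geq m-p+1}\;.
\end{equation*}
If all $G_w$ are vector bundles, the same bounds hold for the Tor-amplitudes over $\ol{R}$.
\end{cor}
\begin{proof}
As $G_w\in\D^{\geq w+m}$ and $\Phi(\cO(-w))$ has Tor-amplitude in degrees $\geq 2-w$, the first bound follows from (\ref{eq:pieces}). The twist $G\otimes\cL^{-1}$ is $(m-p)$-negative, so the second bound follows from the first by (\ref{eq:hodphi}). The argument for Tor-amplitudes is the same.
\end{proof}

\subsection{Completeness}

In general, there is no weight filtration on $X^\N_{\dR, +}$, since the function $t$ has negative degree. However, completeness turns out to depend only on the restriction to $X^\N_\dR$, and there an $F$-gauge inherits the filtration from the Hodge--Tate side.

\begin{prop}
\label{prop:complete}
Let $R$ be $F$-smooth and $E\in\Perf(X^\Syn_{\F_p})$. Then $\lim_k F_{\dR, +}(E(k))=0$. If $E$ is $m$-negative, then
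\begin{equation*}
F_{\dR, +}(E(k))\in\D^{\geq m+k-p+1}\quad\text{for all }k\in\Z\;.
\end{equation*}
\end{prop}
\begin{proof}
For $G\in\Perf(X^\N_{\dR, +})$, write $\lambda(G)=\lim_k F_{\dR, +}(G(k))$ and let $G^\circ$ be the restriction of $G$ to $X^\N_\dR$. The functor $\lambda$ is exact and inverts $t$. By condition (ii) of Definition \ref{defi:fsmooth}, it vanishes on the line bundles $\cO\{a\}(b)$, and hence on the thick subcategory $\cT$ which they generate.

By (\ref{eq:colim}) and duality, we have
\begin{equation}
\label{eq:homs}
\RHom(G^\circ, G'^\circ)=\colim_k\RHom(G, G'(-k))\;.
\end{equation}
As $\cT$ is stable under twisting, the objects $G^\circ$ with $G\in\cT$ are therefore closed under shifts and cones. Thus their retracts form a thick subcategory $\cT^\circ$ of $\Perf(X^\N_\dR)$.

Every perfect $\ol{R}$-complex lies in the thick subcategory generated by $\ol{R}$. By Lemma \ref{lem:weights}, the restriction of $E$ to $X^\N_{\HT, c}$ hence lies in the thick subcategory generated by the $\cO(k)$. Now restrict to $X^\N_\HT$ and identify this stack with $X^\N_\dR$. Since $E$ is an $F$-gauge, it becomes $E^\circ$, while $\cO(k)$ becomes $\cO\{k(1-p)\}^\circ$ by (\ref{eq:twist}). We conclude that $E^\circ\in\cT^\circ$.

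Choose $G\in\cT$ such that $E^\circ$ is a retract of $G^\circ$. By (\ref{eq:homs}), there are maps
\begin{equation*}
E\rightarrow G(-k)\rightarrow E(-l)
\end{equation*}
on $X^\N_{\dR, +}$ whose composite is $t^l$, for suitable $k$ and $l$. So $\lambda(E)$ is a retract of $\lambda(G)=0$.

By (\ref{eq:tseq}), the complex $F_{\dR, +}(E(k))$ now has a complete filtration with graded pieces $F_\Hod(E(l))$ for $l\geq k$. Since $E(l)$ is $(m+l)$-negative, Corollary \ref{cor:bounds} gives the bound.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:nygaard}]
Put $Y_j=\lim_k R\Gamma(X^\N, E\{j(p-1)\}(k))$. The map $\theta: Y_{j-1}\rightarrow Y_j$ is an isomorphism by Proposition \ref{prop:complete}, and hence so is $v_1=t\theta$. As $v_1$ is topologically nilpotent, the limit of the $Y_j$ along $v_1$ vanishes. Thus $Y_0=0$.

Consequently, $j_\HT^*$ is a map between complete filtered complexes, where the target carries the $\mathcal{I}$-adic filtration. The fibre of the map on $k$-th graded pieces is $\Phi(E(k))$, which lies in $\D^{\geq n+2}$ for $k\geq 0$ by Corollary \ref{cor:bounds}.
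\end{proof}

\section{Comparing syntomic cohomology and étale cohomology}

We can now prove the comparison theorem.

\begin{thm}
\label{thm:main}
Let $X$ be $F$-smooth and let $E\in\Perf(X^\Syn_\Lambda)$ be $n$-negative. Then $C(X, E)\in\D^{\geq n}$.
\end{thm}

\subsection{Proof of the main theorem}

We prove a more precise statement, which will be needed in Section \ref{sect:critical}.

\begin{prop}
\label{prop:leading}
Let $X=\Spf R$ be $F$-smooth, let $E\in\Perf(X^\Syn_{\F_p})$ be $n$-negative and put $E'=E\{p-1\}$. In the natural diagram
\begin{equation*}
C(R, E)\longleftarrow R\Gamma(X^\Syn_\red, E')\longrightarrow F_{\dR, +}(E')\longrightarrow F_\Hod(E')\;,
\end{equation*}
all terms lie in $\D^{\geq n}$. On $H^n$, the first map is bijective and the other two are injective.
\end{prop}
\begin{proof}
The $F$-gauge $E'$ is $(n+p-1)$-negative. By Corollary \ref{cor:bounds} and Proposition \ref{prop:complete},
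\begin{equation*}
F_\Hod(E')\in\D^{\geq n}\;, \qquad F_{\dR, +}(E'(1))\in\D^{\geq n+1}\;, \qquad \Phi(E')\in\D^{\geq n+p+1}\;.
\end{equation*}
The fibre of the third map is $F_{\dR, +}(E'(1))$. By (\ref{eq:gluing}), the fibre of the second map is $\fib(\Phi(E')\rightarrow F_\Hod(E'))$. Both lie in $\D^{\geq n+1}$, which proves the claims about the last three terms.

Applying this to twists of $E$, we find that the $j$-th piece in (\ref{eq:grC}) lies in $\D^{\geq n+(j-1)(p-1)}$. Hence the cofibre of the first map, which is built from the pieces with $j\geq 2$, lies in $\D^{\geq n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By dévissage and Zariski descent, this follows from Proposition \ref{prop:leading}.
\end{proof}

Together with Theorem \ref{thm:nygaard}, this expresses étale cohomology through absolute prismatic cohomology, without inverting $p$ or $\mathcal{I}$.

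\begin{cor}
In the situation of Theorem \ref{thm:main}, the operator $\psi=j_\dR^*\circ(j_\HT^*)^{-1}$ is defined on $H^i(X^\prism, E)$ for $i\leq n$. For $i<n$, there is a natural exact sequence
\begin{equation*}
0\rightarrow H^{i-1}(X^\prism, E)/(1-\psi)\rightarrow H^i_\proet(X_\eta, T_\et(E))\rightarrow H^i(X^\prism, E)^{\psi=1}\rightarrow 0\;.
\end{equation*}
\end{cor}
\begin{proof}
By Theorem \ref{thm:nygaard}, the map $j_\HT^*$ is bijective on $H^i$ for $i\leq n$. Now use the long exact sequence of $R\Gamma_\Syn(X, E)=\fib(j_\HT^*-j_\dR^*)$ and Theorem \ref{thm:main}.
\end{proof}

If the weights are sufficiently negative, no hypothesis on the amplitude is needed. For $X$ smooth over $\Z_p$, the next statement is \cite[Thm.\ 4.0.1]{Hau}.

\begin{cor}
\label{cor:alldegrees}
Let $X$ be $F$-smooth and assume that $\Omega^1_{\ol{X}/\F_p}$ is locally generated by $e$ elements. If $E\in\Perf(X^\Syn_\Lambda)$ has Hodge--Tate weights at most $-e-2$, then $C(X, E)=0$.
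\end{cor}
\begin{proof}
We may assume that $\Lambda=\F_p$, that $X=\Spf R$ and that $\Omega^1_{\ol{R}/\F_p}$ has $e$ generators. Then $L\Omega^j_{\ol{R}/\F_p}[-j]\in\D^{\leq e}$ for all $j$. By (\ref{eq:grN}), (\ref{eq:pieces}) and (\ref{eq:colim}), both $F_{\HT, c}(\cO(i))$ and $F_\HT(\cO(i))$ lie in $\D^{\leq e+1}$. Thus $\Phi(\cO(i))$ lies in $\D^{\leq e+2}\cap\D^{\geq i+2}$ and vanishes for $i>e$. So $\Phi$ kills every complex with weights at most $-e-1$.

Let $G=E\{j(p-1)\}$ with $j\geq 1$. For $k\geq 0$, both $G(k)$ and $G(k)\otimes\cL^{-1}$ have weights at most $-e-1$. Hence $\Phi(G)=0$ and $F_\Hod(G(k))=0$, and then $F_{\dR, +}(G)=0$ by Proposition \ref{prop:complete}. By (\ref{eq:gluing}), all the pieces (\ref{eq:grC}) vanish.
\end{proof}

\subsection{Crystalline local systems}

Let $K$ be a complete discretely valued extension of $\Q_p$ with perfect residue field, let $X$ be smooth over $\cO_K$ and let $L$ be a crystalline $\Z_p$-local system on $X_\eta$. By Guo--Reinecke \cite[Thms.\ A, 5.10]{GR} and Guo--Li \cite[Thm.\ 2.31]{GL}, there is an associated perfect $F$-gauge $E$ with $T_\et(E)=L$. After inverting $p$, its integral Hodge graded pieces $E_w\in\Perf(X)$ are nonzero exactly at the Hodge--Tate weights of $L$. See \cite[§5.2]{Hau} for an account of the construction.

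We need the following local description. Let $S$ be perfectoid and quasisyntomic over $X$, with prism $(A, (\xi))$, and put $d=\phi^{-1}(\xi)$. Then $L$ gives a vector bundle on $\Spec A\setminus V(p, \xi)$, whose module $M$ of global sections has a $\phi$-linear map $\tau: M\rightarrow M[1/\xi]$. The pullback of $E$ to $S^\N$ is the graded $A[u, t]/(ut-d)$-module
\begin{equation*}
\bigoplus_k\Fil^kM\;, \qquad \Fil^kM=\tau^{-1}(\xi^kM)\;,
\end{equation*}
on which $t$ acts by the inclusions and $u$ by multiplication by $d$.

\begin{thm}
\label{thm:crys}
If $L$ has Hodge--Tate weights at most $-n$, then $E$ is $n$-negative. Consequently, $C(X, E)$ and all $C(X, E/p^m)$ lie in $\D^{\geq n}$.
\end{thm}
\begin{proof}
The first claim is local, so we may assume that $X=\Spf R$, that $E\neq 0$ and that there is a ring $S$ as above with $\ol{R}\rightarrow\ol{S}$ faithfully flat. The Hodge graded pieces over $S$ are computed by setting $u=t=0$.

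As $d$ is a non-zerodivisor on $M$, setting $u=0$ gives the modules $D^k=\Fil^kM/d\Fil^{k-1}M$. Suppose that $x\in\Fil^{k-1}M$ and $dx\in\Fil^{k+1}M$. Then $\xi\tau(x)\in\xi^{k+1}M$, so $x\in\Fil^kM$. This means that $t: D^{k+1}\rightarrow D^k$ is injective. Therefore
\begin{equation*}
E_w\otimes_RS=D^w/D^{w+1}
\end{equation*}
is concentrated in degree zero, and $\ol{E}_w\in\D^{\geq -1}$ for all $w$.

Since $E$ is perfect, we have $D^k=0$ for $k\gg 0$ and $D^k=M/dM$ for $k\ll 0$. If $w_0$ is the largest weight of $E$, it follows that $E_{w_0}\otimes_RS=D^{w_0}$ is a nonzero submodule of $M/dM$. As $V(p, d)=V(p, \xi)$, the module $M/dM$ embeds into the sections of a vector bundle on $\Spec(A/d)[\frac1p]$, so it is $p$-torsionfree. This shows that $\ol{E}_{w_0}\in\D^{\geq 0}$ and that $E_{w_0}[\frac1p]\neq 0$, whence $w_0\leq -n$. The bound $\ol{E}_w\in\D^{\geq w+n}$ thus holds for $w=w_0$, and it holds for $w<w_0$ because then $w+n\leq -1$.

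As $X$ is regular, the second claim follows from Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
For $K=\Q_p$, \cite[Lem.\ 5.3.3]{Hau} asserts that the restriction of $E$ to $X^\N_\Hod$ is concentrated in degree zero, which would make all $E_w$ $p$-torsionfree. We neither use nor prove this stronger assertion, since only the top weight matters above. The torsion in the $E_w$ is studied in \cite{GaoLiu}.
\end{rem}

\section{The critical degree}
\label{sect:critical}

In degree $n$, the comparison map is usually not surjective: for instance, the Kummer class of $p$ in $H^1(\Q_p, \mu_p)$ does not come from $\F_p\{1\}$. In this section, we determine the image. We say that $\ol{X}$ \emph{has no embedded components} if it has finitely many generic points and its local sections are determined by their germs at these points. This holds if $X$ is regular, since $\ol{X}$ is then Cohen--Macaulay. It also holds if $X$ is smooth over $\cO_C$ for a complete algebraically closed extension $C$ of $\Q_p$.

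\begin{thm}
\label{thm:critical}
Let $X$ be $F$-smooth and assume that $\ol{X}$ has no embedded components. Let $E\in\Vect(X^\Syn_\Lambda)$ have Hodge--Tate weights at most $-n$, where $n\geq 0$. Then a class $\alpha\in H^n_\proet(X_\eta, T_\et(E))$ is syntomic if and only if $f(\alpha)\in H^n(K_z, \Lambda(n))$ is a unit class for every generic point $z$ of $\ol{X}$ and every $f: E\rightarrow\Lambda\{n\}$ over $A_z$.
\end{thm}

\begin{thm}
\label{thm:purity}
Let $X$ be regular and let $E\in\Vect(X^\Syn_\Lambda)$ have Hodge--Tate weights at most $0$. Then $C(X, E)\in\D^{\geq 1}$, and
\begin{equation*}
H^1(C(X, E))\rightarrow\bigoplus_z H^1(C(A_z, E))
\end{equation*}
is injective, where $z$ runs over the generic points of $\ol{X}$.
\end{thm}

A class is syntomic precisely when it maps to zero in the cohomology of $C(X, E)$. Hence Theorem \ref{thm:purity} implies Theorem \ref{thm:intro-purity}.

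\begin{rem}
In Theorem \ref{thm:critical}, it is essential that $f$ is a morphism of $F$-gauges and not merely of Galois modules. Indeed, $\F_p\{p\}$ and $\F_p\{1\}$ have isomorphic étale realisations, but for $\F_p\{p\}$ every class in degree $1$ is syntomic by Theorem \ref{thm:main}.
\end{rem}

\subsection{$F$-gauges with nonnegative weights}

The morphisms $E\rightarrow\Lambda\{n\}$ are the sections of $E^\vee\{n\}$, which has nonnegative weights. We begin by calculating the cohomology of such $F$-gauges.

\begin{lem}
\label{lem:sigma}
Let $X=\Spf R$, let $G\in\Vect(X^\Syn_{\F_p})$ have Hodge--Tate weights at least $0$ and put $Q=G_0$.
\begin{enumerate}[label=(\roman*)]
\item We have $F_{\HT, c}(G)=F_\Hod(G)=Q$ and $F_{\dR, +}(G)=F_\dR(G)$.
\item For $y\in Q=F_{\HT, c}(G)$, let $\tilde{y}\in H^0(F_{\dR, +}(G))$ be the unique class with the same image as $y$ in $F_\dR(G)=F_\HT(G)$, and let $\sigma(y)\in Q$ be the image of $\tilde{y}$ in $F_\Hod(G)$. Then $\sigma$ is additive and $\sigma(ry)=r^p\sigma(y)$ for $r\in\ol{R}$.
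\item Restriction to $X^\N_{\HT, c}$ identifies $R\Gamma_\Syn(X, G)$ with $\fib(1-\sigma: Q\rightarrow Q)$.
\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{eq:pieces}), the functor $F_{\HT, c}$ kills all complexes with positive weights, and $F_{\HT, c}(G)=Q$. By (\ref{eq:thetaseq}), we get $F_\Hod(G)=Q$ and $F_\Hod(G(k))=0$ for $k<0$. Now (\ref{eq:tseq}) and (\ref{eq:colim}) give $F_{\dR, +}(G)=F_\dR(G)$, proving (i).

All restriction maps are multiplicative. For (ii), it thus suffices to show that $\sigma(r)=r^p$ when $G=\cO$, and we may check this over a quasiregular semiperfectoid cover $S$. Lift $r$ to $s\in\prism_S/p$, viewed as a function on $S^\N$. Then $j_\HT^*s=\phi(s)=s^p=j_\dR^*(s^p)$. Hence $\tilde{r}$ is the restriction of $s^p$, and $\sigma(r)=r^p$.

By (i) and (\ref{eq:gluing}), we have $R\Gamma(X^\Syn_\red, G)=\fib(1-\sigma)$. Applied to $G\{-j(p-1)\}$ for $j\geq 1$, whose weight zero piece vanishes, the same formula gives zero. So (iii) follows from Proposition \ref{prop:v1}.
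\end{proof}

\begin{lem}
\label{lem:fixed}
In the situation of Lemma \ref{lem:sigma}, assume that $\ol{R}$ is strictly henselian local. Then $1-\sigma$ is surjective. Moreover, for every ideal $J\subseteq\ol{R}$ whose radical is the maximal ideal, we have
\begin{equation*}
\sigma^k(Q)\subseteq\ol{R}\cdot Q^{\sigma=1}+JQ\quad\text{for }k\gg 0\;.
\end{equation*}
\end{lem}
\begin{proof}
After choosing a basis of $Q$, the map $1-\sigma$ comes from an étale, and hence surjective, endomorphism of a power of $\G_a$ over $\ol{R}$. It is therefore surjective on $\ol{R}$-points, and every fixed vector over the residue field lifts to $Q^{\sigma=1}$.

Over a separably closed field, a $p$-linear operator is nilpotent modulo the span of its fixed vectors. Thus, writing $Q'=\ol{R}\cdot Q^{\sigma=1}$, we have $\sigma^k(Q)\subseteq Q'+\mathfrak{a}Q$ for some $k$ and some finitely generated proper ideal $\mathfrak{a}$. It follows that $\sigma^{k+j}(Q)\subseteq Q'+\mathfrak{a}^{p^j}Q$, and $\mathfrak{a}^{p^j}\subseteq J$ for $j\gg 0$.
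\end{proof}

\subsection{Reduction to constant coefficients}

Let $A$ be a $p$-complete, $F$-smooth, strictly henselian local ring. Let $J\subseteq\ol{A}$ be an ideal which is generated by a regular sequence of length $c\geq 0$ and whose radical is the maximal ideal. For any of our cohomologies, we use a subscript $J$ to denote the fibre of the restriction from $\Spf A$ to the complement of the closed point. If $c=0$, the subscript has no effect.

\begin{prop}
\label{prop:detect}
Let $E$ be a vector bundle $F$-gauge over $\F_p$ on $A$ with Hodge--Tate weights at most $-n$. Then $C(A, E)_J\in\D^{\geq n+c}$. If $x\in H^{n+c}(C(A, E)_J)$ satisfies $f(x)=0$ for all $f: E\rightarrow\F_p\{n\}$, then $x=0$.
\end{prop}
\begin{proof}
By Corollary \ref{cor:basechange}, the complexes $\Phi(-)_J$ and $F_\Hod(-)_J$ are obtained by tensoring with $R\Gamma_J(\ol{A})$, which is concentrated in degree $c$. Thus the bounds of Corollary \ref{cor:bounds} improve by $c$ after adding supports, provided that the Hodge graded pieces are vector bundles. The completeness in Proposition \ref{prop:complete} holds on all affine opens, and therefore also with supports. So the bound in Proposition \ref{prop:complete} improves by $c$ as well, and Proposition \ref{prop:leading} holds with supports and with $\nu=n+c$ in place of $n$. This gives the first claim.

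Put $m=n+p-1$ and $E'=E\{p-1\}$. By Proposition \ref{prop:leading} and (\ref{eq:gluing}), the class $x$ yields classes
\begin{equation*}
a\in H^\nu(F_{\dR, +}(E')_J)\;, \qquad b\in H^\nu(F_{\HT, c}(E')_J)\;.
\end{equation*}
They have the same image in $F_\dR(E')_J=F_\HT(E')_J$, and the same image $h$ in $F_\Hod(E')_J$. By Proposition \ref{prop:leading}, it is enough to show that $h=0$.

We apply Lemma \ref{lem:sigma} to $G=E^\vee\{n\}=E'^\vee\{m\}$, so that $Q$ is dual to $E'_{-m}$. Each $y\in Q$ is a morphism $E'\rightarrow\cO\{m\}$ on $X^\N_{\HT, c}$, and $\tilde{y}$ is such a morphism on $X^\N_{\dR, +}$. Consider the $\ol{A}$-submodule
\begin{equation*}
P=\{y\in Q: y(h)=0\text{ in }H^\nu(F_\Hod(\cO\{m\})_J)\}\;.
\end{equation*}
It has the following three properties.
\begin{enumerate}[label=(\alph*)]
\item \emph{It contains $J^lQ$ for some $l$.} This is because $h$ is a local cohomology class.
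\item \emph{It contains $Q^{\sigma=1}$.} By Lemma \ref{lem:sigma}, the fixed vectors are the restrictions of the morphisms $f: E\rightarrow\F_p\{n\}$, and these kill $x$.
\item \emph{If $\sigma(y)\in P$, then $y\in P$.} Indeed, the image of $\tilde{y}(a)$ in $F_\Hod(\cO\{m\})_J$ is $\sigma(y)(h)=0$. By Proposition \ref{prop:leading} for $\F_p\{n\}$, this forces $\tilde{y}(a)=0$. The classes $y(b)$ and $\tilde{y}(a)$ have the same image in $F_\HT(\cO\{m\})_J$, and $\Phi(\cO\{m\})_J\in\D^{\geq\nu+1}$. Hence $y(b)=0$, and therefore $y(h)=0$.
\end{enumerate}
By (a), (b) and Lemma \ref{lem:fixed}, we have $\sigma^k(Q)\subseteq P$ for some $k$. By (c), this implies $P=Q$.

Finally, a basis of $Q$ defines a morphism $E'\rightarrow\cO\{m\}^{\oplus r}$ on $X^\N_{\HT, c}$ which is an isomorphism on the Hodge graded pieces of weight $-m$. Its fibre $E''$ has locally free Hodge graded pieces and weights at most $-m-1$, so $F_\Hod(E'')_J\in\D^{\geq\nu+1}$. The morphism is thus injective on $H^\nu(F_\Hod(-)_J)$. Since it kills $h$, we obtain $h=0$.
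\end{proof}

\subsection{Proof of the main theorems}

\begin{prop}
\label{prop:residues}
In the situation of Theorem \ref{thm:critical}, there are finitely many pairs $(z, f)$ such that the induced map
\begin{equation*}
\rho: C(X, E)\rightarrow\bigoplus_{(z, f)}C(A_z, \Lambda\{n\})
\end{equation*}
is injective on $H^n$.
\end{prop}
\begin{proof}
For a generic point $z$, the complex $R\Gamma_\Syn(A_z, \ol{E}^\vee\{n\})$ is a finite group in degree zero by Lemmas \ref{lem:sigma} and \ref{lem:fixed}. Lifting step by step along the powers of $p$, we see that every morphism $\ol{E}\rightarrow\F_p\{n\}$ over $A_z$ comes from some $f: E\rightarrow\Lambda\{n\}$. We choose one lift of each. It suffices to show that $\fib(\rho)\in\D^{\geq n+1}$, and by dévissage we may assume that $\Lambda=\F_p$. Both sides of $\rho$ lie in $\D^{\geq n}$, so we only have to prove injectivity on $H^n$ in this case.

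The ring $\ol{A}_z$ has dimension zero. By Proposition \ref{prop:detect} with $c=0$, it is enough to show that $H^n(C(X, E))$ injects into $\bigoplus_z H^n(C(A_z, E))$. By Theorem \ref{thm:main}, the presheaf $H^n(C(-, E))$ is a Zariski sheaf, so we may assume that $X=\Spf R$. By Proposition \ref{prop:leading} and Corollary \ref{cor:basechange}, we are then reduced to the injectivity of
\begin{equation*}
H^n(F_\Hod(E'))\rightarrow H^n\Big(F_\Hod(E')\otimes_{\ol{R}}\prod_z\ol{A}_z\Big)\;.
\end{equation*}
This holds because $\ol{R}\rightarrow\prod_z\ol{A}_z$ is injective and $F_\Hod(E')$ has Tor-amplitude in degrees $\geq n$ by Corollary \ref{cor:bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
For finite $\Lambda$, the syntomic classes in $H^n(K_z, \Lambda(n))$ are exactly the unit classes by \cite[Thm.\ 1.8]{BM}. The same follows for $\Lambda=\Z_p$, since
\begin{equation*}
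H^n(C(A_z, \Z_p\{n\}))=\lim_m H^n(C(A_z, \Z/p^m\{n\}))
\end{equation*}
by the vanishing in degree $n-1$. So the condition in the theorem is necessary. If it holds, then $\rho$ kills the image of $\alpha$ in $H^n(C(X, E))$. By Proposition \ref{prop:residues}, this image is zero, which means that $\alpha$ is syntomic.
\end{proof}

In the geometric case, the condition is vacuous, and we obtain a version of \cite[Thm.\ 10.1]{BMS} with coefficients.

\begin{cor}
Let $X$ be smooth over $\cO_C$ and let $E\in\Vect(X^\Syn_\Lambda)$ have Hodge--Tate weights at most $-n$, where $n\geq 0$. Then the comparison map is bijective in all degrees $\leq n$.
\end{cor}
\begin{proof}
For a generic point $z$, the ring $A_z$ is a valuation ring with the same value group as $\cO_C$. Hence $K_z$ is a field and $K_z^\times=C^\times A_z^\times$. The group $H^n(K_z, \Z/p^m(n))$ is generated by symbols by the norm residue theorem \cite{Voe}. As $C^\times$ is divisible, every class is a unit class.
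\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:purity}]
For a $p$-complete regular strictly henselian local ring $A$, Lemma \ref{lem:sigma} gives $R\Gamma_\Syn(A, \F_p\{0\})=\F_p$. Therefore
\begin{equation}
\label{eq:weightzero}
C(A, \F_p\{0\})=\tau^{\geq 1}R\Gamma_\et(A[\tfrac1p], \F_p)\;.
\end{equation}
By Proposition \ref{prop:residues} with $n=0$, we deduce that $C(X, E)\in\D^{\geq 1}$. The remaining claim is now equivalent to the fibre of $C(X, E)\rightarrow\bigoplus_zC(A_z, E)$ lying in $\D^{\geq 2}$, so we may assume that $\Lambda=\F_p$.

By étale descent and the bound just proved, $H^1(C(-, E))$ is an étale sheaf on $\ol{X}$. We claim that its stalk at any point $z$ is $H^1(C(A_z, E))$. Indeed, $\Phi$ and $F_\Hod$ commute with the colimit over étale neighbourhoods by Corollary \ref{cor:basechange}. The same is true for $F_{\dR, +}$, since by Proposition \ref{prop:complete} only finitely many of its graded pieces contribute in each degree. The claim follows from (\ref{eq:gluing}) and (\ref{eq:grC}).

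Suppose that $x\in H^1(C(X, E))$ is nonzero and vanishes at the generic points of $\ol{X}$. Let $z$ be a generic point of the support of $x$ and put $A=A_z$. Then $\ol{A}$ is Cohen--Macaulay of some dimension $c\geq 1$, and we let $J$ be generated by a system of parameters. The image of $x$ in $H^1(C(A, E))$ is nonzero, and it vanishes on the complement $U$ of the closed point of $\Spf A$. Hence $H^1(C(A, E)_J)\neq 0$. By Proposition \ref{prop:detect}, this implies that $c=1$ and that
\begin{equation*}
H^1(C(A, \F_p\{0\})_J)\neq 0\;.
\end{equation*}
As $U$ is regular, we have $C(U, \F_p\{0\})\in\D^{\geq 1}$. By (\ref{eq:weightzero}), the displayed group therefore injects into $H^1_\et(A[\frac1p], \F_p)$, and its elements are torsors which are unramified at all height one primes containing $p$. By Zariski--Nagata purity, such torsors extend to $A$ and hence are trivial. This is a contradiction.
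\end{proof}

\subsection{Ordinary $F$-gauges}
\label{subsect:ordinary}

Let $X$ be regular. A finite étale cover of $X$ induces a finite étale cover of $X^\Syn$. Hence a local system $U$ of finite free $\Lambda$-modules on $X$ gives vector bundle $F$-gauges $U\{i\}$ of weight $-i$, with étale realisations $U(i)$.

\begin{defi}
An \emph{ordinary $F$-gauge} is an object $E\in\Vect(X^\Syn_\Lambda)$ with a finite decreasing filtration $E^{\geq\bullet}$ whose $i$-th graded piece has the form $U_i\{i\}$. An \emph{ordinary local system} is a $\Lambda$-local system $L$ on $X_\eta$ with a finite decreasing filtration $L^{\geq\bullet}$ whose $i$-th graded piece has the form $U_i(i)$. Morphisms are required to respect the filtrations.

Over $A_z$, the $U_i$ become constant, so the extension $L^{\geq i}/L^{\geq i+2}$ is given by a matrix with entries in $H^1(K_z, \Lambda(1))$. We call $L$ \emph{peu ramifié} if these entries are unit classes for all $i$ and all generic points $z$ of $\ol{X}$.
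\end{defi}

\begin{thm}
\label{thm:ordinary}
The functor $T_\et$ is an equivalence from ordinary $F$-gauges to peu ramifié ordinary local systems.
\end{thm}
\begin{proof}
The filtered morphisms between two ordinary $F$-gauges are the sections of a vector bundle $F$-gauge which is an iterated extension of objects $U\{j\}$ with $j\geq 0$. Its weights are at most $0$, so full faithfulness follows from Theorem \ref{thm:purity}. The realisation of an ordinary $F$-gauge is peu ramifié, because syntomic classes in $H^1(K_z, \Lambda(1))$ are unit classes.

Conversely, let $L$ be peu ramifié. By descending induction on $i$, assume that $L^{\geq i+1}=T_\et(E^{\geq i+1})$. The $F$-gauge $G=E^{\geq i+1}\otimes U_i^\vee\{-i\}$ has weights at most $-1$, and the extension $L^{\geq i}$ defines a class $\alpha\in H^1_\proet(X_\eta, T_\et(G))$. By Lemma \ref{lem:sigma} and dévissage, vector bundle $F$-gauges with positive weights have no cohomology. Thus, over $A_z$, any $f: G\rightarrow\Lambda\{1\}$ factors through the quotient $(U_{i+1}\otimes U_i^\vee)\{1\}$, on which it is given by a $\Lambda$-linear form. Hence $f(\alpha)$ is a linear combination of the entries of the matrix of $L^{\geq i}/L^{\geq i+2}$, and so it is a unit class. By Theorem \ref{thm:critical}, the class $\alpha$ is syntomic. Its preimage in $H^1_\Syn(X, G)$ defines the required extension $E^{\geq i}$ of $U_i\{i\}$ by $E^{\geq i+1}$.
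\end{proof}

\end{document}
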